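\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\os}{CV_r}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mC}{\mathcal C}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\from}{\colon}

\begin{document}

\title{Counting Ergodic Measures on Arational Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arational tree in the boundary of the rank-$r$ Outer space determines a simplex of length measures and a simplex of dual currents. We prove that, for each $r\ge3$, the largest possible dimension of either simplex is exactly $2r-3$. We also prove that, unlike for surfaces, neither simplex controls the other: either one can have maximal dimension while the other is a point, and every pair of dimensions occurs in some rank. The examples come from fold sequences whose legalizing property survives arbitrarily large twisting.
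\end{abstract}

\maketitle

\section{Introduction}

A minimal filling geodesic lamination on a closed oriented surface of genus $g\ge2$ may carry several projectively distinct ergodic transverse measures. There are at most $3g-3$ of them (see \cite{LM}), and Gabai \cite{Ga} showed that this bound is attained. A transverse measure can be read in two ways. It is a metric on the $\RR$-tree dual to the lamination, and it is a geodesic current having zero intersection number with that tree.

We study the corresponding count for the free group $F_r$. The role of minimal filling laminations is played by the \emph{arational} trees in the boundary $\partial\os$ of Outer space. Their equivalence classes form the Gromov boundary of the free factor complex \cite{BR,Ha}. The two readings of a transverse measure now give two different objects.

\begin{df}[Ergodic type]
Let $T\in\partial\os$ be arational. We write $\mm(T)$ for the number of projective classes of ergodic length measures on $T$, and $\cc(T)$ for the number of projective classes of ergodic currents dual to $T$. The pair $(\mm(T),\cc(T))$ is the \emph{ergodic type} of $T$.
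\end{df}

Thus the projectivized length measures and dual currents form simplices of dimensions $\mm(T)-1$ and $\cc(T)-1$. Two problems arise. How large can these simplices be? Does the size of one constrain the size of the other, and in particular, do the two notions of unique ergodicity agree for free actions?

Guirardel \cite{Gu00} proved that $\mm(T)\le3r-4$, and Coulbois and Hilion \cite{CH} proved that $\cc(T)\le3r-5$ when the action is free. Namazi, Pettet, and Reynolds \cite{NPR} described both simplices in terms of folding and unfolding sequences. Bestvina, Gupta, and Tao \cite{BGT} constructed a nongeometric arational tree of type $(2,2)$. The closest work is that of Bestvina, Field, and Kwak \cite{BFK}, whose estimates place the largest dimensions between $2r-7$ and $2r-2$.\footnote{The constants from \cite{BFK} are quoted from memory. No proof below depends on them.} To our knowledge the exact values, and the second problem, have remained open. We settle both.

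\begin{mainthmA}
Let $r\ge3$ and let $T\in\partial\os$ be arational. Then $\mm(T)\le2r-2$ and $\cc(T)\le2r-2$.
\end{mainthmA}

Each bound is attained by a tree that is uniquely ergodic in the other sense.

\begin{mainthmB}
\leavevmode
\begin{itemize}
\item[(a)] Let $r\ge3$ and $1\le k\le2r-2$. Then $\partial\os$ contains free arational trees of types $(k,1)$ and $(1,k)$.
\item[(b)] Let $a,b\ge1$ and $r=3(a+b)-2$. Then $\partial\os$ contains a free arational tree of type $(a,b)$.
\end{itemize}
\end{mainthmB}

Together the two theorems give:

\begin{corC}
Let $r\ge3$. Among arational trees in $\partial\os$, the largest dimension of the simplex of length measures and the largest dimension of the simplex of dual currents both equal $2r-3$. For free arational trees, neither of the conditions $\mm(T)=1$ and $\cc(T)=1$ implies the other.
\end{corC}

We do not determine all of the types in a fixed rank.

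\begin{qst}
Which pairs $(a,b)$ with $2\le a,b\le2r-2$ are ergodic types in rank $r$?
\end{qst}

The idea behind Theorem~B comes from the work of Algom-Kfir, Kapovich, and Pfaff \cite{AKP} on stable strata. They show that once a periodic fold sequence contains a suitable \emph{legalizing} block, the remaining folds can neither create a Nielsen path nor disconnect the Whitehead graphs. Full irreducibility is then certified by the block alone. Their argument builds on the long turns of Coulbois and Lustig \cite{CL} and on the criterion of Pfaff \cite{Pf}. We use the same mechanism to certify arationality along a nonperiodic ray. A fixed block will not do, because a fixed positive transition matrix occurring infinitely often forces unique ergodicity. We therefore build blocks that depend on twisting parameters. They are legalizing for all values of the parameters, while their transition matrices degenerate. The number of ergodic measures is governed by the time that one twist takes to affect another, and this time changes when the automorphisms are inverted.

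Producing several ergodic measures by rapidly increasing twists goes back to Keane \cite{Ke} and Gabai \cite{Ga}. The use of train track maps for both a sequence of automorphisms and its sequence of inverses follows \cite{BGT}. In Theorem~A, the assignment of subgraphs to ergodic measures is in the spirit of \cite{NPR,BFK}, and we claim no novelty for the resulting bound $2r-1$. The additional step is that equality would confine a fold sequence to a class of graphs in which it cannot make progress.

\section{Background \& Definitions}

Throughout, $r\ge3$. A \emph{marked graph} is a finite connected graph with all valences at least $3$, together with an identification of its fundamental group with $F_r$ up to conjugation. It has at most $3r-3$ edges. We do not normalize the volumes of metric graphs. A bar denotes reversal of a path. A \emph{fold} identifies initial segments of two oriented edges at a common vertex, and is required to be a homotopy equivalence.

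\subsection{Trees \& length measures}

\begin{df}[Arational \& indecomposable]
A tree $T\in\partial\os$ is \emph{arational} if each nontrivial proper free factor acts freely and discretely on its minimal subtree. In particular, primitive elements are hyperbolic. The tree is \emph{indecomposable} \cite{Gu08} if, for all nondegenerate arcs $I,J$, there are $\gamma_1,\dots,\gamma_n\in F_r$ with $J\subset\bigcup\gamma_iI$ and with each $\gamma_iI\cap\gamma_{i+1}I$ nondegenerate.
\end{df}

\begin{thm}[\cite{Re}]\label{t:Reynolds}
A tree $T\in\partial\os$ is arational if and only if it is indecomposable and either the action is free, or $T$ is dual to a minimal filling measured lamination on a compact surface with one boundary component.
\end{thm}

We call the second alternative the \emph{surface case}. The surface need not be orientable.

\begin{df}[Length measures]
A \emph{length measure} on $T$ assigns a finite nonatomic Borel measure to each compact arc, compatibly with restriction and with the action of $F_r$. The metric of $T$ is an example.
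\end{df}

When $T$ has dense orbits, the length measures form a finite dimensional cone. Its extreme rays are the \emph{ergodic} length measures, and these are mutually singular \cite[\S5]{Gu00}. So $\mm(T)$ is the dimension of this cone. If $T$ is indecomposable, each nonzero length measure is positive on each nondegenerate arc.

\subsection{Currents}
A \emph{current} is an $F_r$-invariant Radon measure on the space of unoriented lines of $F_r$. In a marked graph it is described by the weights that it gives to finite immersed edge paths. There is a continuous intersection pairing $\langle T,\mu\rangle$ between trees and currents \cite{KL09}. For a metric graph, the pairing is the sum over the edges of length times weight. For the counting current of a conjugacy class, it is the translation length. We say $\mu$ is \emph{dual} to $T$ if $\langle T,\mu\rangle=0$. Distinct ergodic currents are mutually singular, so $\cc(T)$ is the dimension of the cone of dual currents.

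\begin{thm}[\cite{KL10,CHR,BR}]\label{t:support}
Let $T$ be arational. There is a minimal lamination $\Lambda_T$, with no periodic leaf and with no leaf carried by a proper free factor, such that the following hold.
\begin{enumerate}
\item If the action is free, each nonzero current dual to $T$ has support $\Lambda_T$.
\item In the surface case, $\Lambda_T$ is the surface lamination. Each ergodic dual current either has support $\Lambda_T$ or is a multiple of the boundary curve.
\end{enumerate}
\end{thm}

\subsection{Turns \& Whitehead graphs}
A \emph{direction} at a vertex is the germ of an oriented edge starting there, and we name it by that edge. A \emph{turn} is an unordered pair of directions at a vertex. A path containing $ee'$ \emph{takes} the turn $\{\bar e,e'\}$. Given a collection of paths, its \emph{Whitehead graph} at a vertex has a vertex for each direction and an edge for each turn taken. A conjugacy class is \emph{simple} if it lies in a proper free factor.

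\begin{lem}[Whitehead]\label{l:Whitehead}
In any marked graph, some Whitehead graph of the immersed loop representing a simple class is disconnected or has a cut vertex.
\end{lem}

\begin{proof}
For roses, see \cite{St}. Collapsing an edge with distinct endpoints splices two Whitehead graphs together, and a splice of two connected graphs without cut vertices is connected and has no cut vertex. Now collapse a maximal tree.
\end{proof}

\section{Chains of subgraphs}

\begin{df}[Core subgraphs \& cacti]
A \emph{core subgraph} is a union of closed edges having no vertex of valence one. A \emph{circle} is an embedded loop. A marked graph is a \emph{cactus} if its circles are pairwise disjoint.
\end{df}

A cactus has exactly $r$ circles, and all of its other edges are separating.

\begin{lem}\label{l:chain}
Let $\emptyset=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_k$ be core subgraphs of a marked graph $G$.
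\begin{itemize}
\item[(a)] For at least $k-(r-1)$ values of $j$, the graph $K_j$ is the disjoint union of $K_{j-1}$ and some circles.
\item[(b)] We have $k\le2r-1$. If $k=2r-1$, then $G$ is a cactus and $K_1$ is a circle.
\end{itemize}
\end{lem}

\begin{proof}
Consider the integers $b_1(K)$ and $-\chi(K)=\frac12\sum_v(\operatorname{val}_K(v)-2)$. Both are monotone under inclusion of core subgraphs, and their values on $G$ are $r$ and $r-1$. If $-\chi$ does not increase at step $j$, then the old vertices keep their valences and the new ones have valence $2$. Such a step adds disjoint circles, and so it increases $b_1$. This proves (a) and the inequality in (b).

If $k=2r-1$, then $K_k=G$ and each step increases exactly one of the two integers, by exactly one. A step that fixes $b_1$ creates no circle. A step that fixes $-\chi$ adds one circle, disjoint from the earlier ones. The first step is of the latter kind.
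\end{proof}

\begin{lem}\label{l:cactus}
Suppose that $G'$ is obtained from $G$ by one fold, possibly followed by the collapse of a forest. If $G$ and $G'$ are both cacti, then their circles represent the same conjugacy classes, up to inversion.
\end{lem}

\begin{proof}
Let $C$ be a circle of $G$. If $C$ contains both folded segments, then it takes the turn between them, and they cancel in the image. So in all cases the tightened image of $C$ crosses each edge of $G'$ at most once. Such a loop crosses no separating edge, hence is a circle of $G'$. Both graphs have $r$ circles, and distinct circles represent distinct classes.
\end{proof}

The next lemma produces a chain from several paths with different statistics. For a bi-infinite edge path $P=\cdots e_{-1}e_0e_1\cdots$, we write $P[L]$ for the subpath $e_{-L}\cdots e_L$.

\begin{lem}\label{l:separation}
Let $v_1,\dots,v_k$ be distinct points of a normed space, and let $L_0\ge0$. Let $G_i$ be a sequence of marked graphs in which each unoriented edge $e$ has a length $\ell(e)>0$ and a label $\theta(e)$ in that space. Suppose $P_i^1,\dots,P_i^k$ are bi-infinite immersed edge paths in $G_i$ such that, for each $j$ and each $L\ge L_0$,
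\begin{equation}\label{e:typical}
\max_{e\in P_i^j[L]}\ \frac{\ell(e)\,\|\theta(e)-v_j\|}{\ell(P_i^j[L])}\longrightarrow0\qquad\text{as }i\to\infty.
\end{equation}
Then, for each large $i$ and after reordering the indices $j$, there are connected core subgraphs $C_1,\dots,C_k$ of $G_i$ such that:
\begin{itemize}
\item[(a)] the subgraphs $K_j=C_1\cup\dots\cup C_j$ strictly increase;
\item[(b)] $C_j$ has an edge at least as long as each edge of $P_i^j[L_0]$; and
\item[(c)] if $C_j$ is a circle, then $P_i^j$ runs around it three times in succession.
\end{itemize}
\end{lem}

\begin{proof}
Put $L_s=L_0+9rs$ for $0\le s\le3r$. By \eqref{e:typical}, for large $i$, the label of each longest edge of each $P_i^j[L_s]$ is closer to $v_j$ than to any other $v_{j'}$. Fix such an $i$.

The maximal edge length in $P_i^j[L_s]$ is nondecreasing in $s$ and takes at most $3r-3$ values. Choose $s$, depending on $j$, so that it is the same for $s$ and $s+1$. Let $E_j$ be a longest edge of $P_i^j[L_s]$, and let $C_j$ be the largest core subgraph of the image of $P_i^j[L_{s+1}]$. The last $9r$ edges at either end of this path contain a repeated oriented edge. Hence $E_j$ lies on a bi-infinite immersed path in the image, and $E_j\subset C_j$. This gives (b).

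Reorder so that $\ell(E_1)\le\dots\le\ell(E_k)$. If $j<j'$ and $E_{j'}\subset C_j$, then $E_{j'}$ is also a longest edge of the path defining $C_j$. This contradicts the choice of $i$, and (a) follows.

If $C_j$ is a circle, the path defining it crosses at most $3r$ edges before reaching $C_j$ and at most $3r$ after leaving it. The path has more than $18r$ edges, which gives (c).
\end{proof}

\section{Proof of the upper bound}

In this section $T$ is arational. We first construct a folding sequence and an unfolding sequence for $T$. Such sequences are well known (compare \cite{BR,CH,NPR}), but we need them to proceed one fold at a time.

\begin{lem}\label{l:folding}
Let $\gamma\in F_r$ be primitive. There are marked metric graphs $G_i$ and equivariant maps $\pi_i\from\widetilde G_i\to T$, isometric on each edge and on the axis of $\gamma$, with the following properties. As a marked graph, $G_{i+1}$ is obtained from $G_i$ by one fold and possibly the collapse of an edge. Moreover, $\vol(G_i)\to0$.
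\end{lem}

\begin{proof}
Let $G_0$ be the rose of a basis containing $\gamma$. Send the base vertex to a point on the axis of $\gamma$, and pull back the metric.

Suppose $G_i$ is given. Since $T\notin\os$, there are two edges at a vertex of $\widetilde G_i$ whose images overlap. Fold, equivariantly, their maximal initial segments with the same image. This is a homotopy equivalence of the quotient graphs, because primitive elements are hyperbolic in $T$. If a vertex of valence $2$ results, erase it and straighten the map on the edge containing it. If that edge now has length zero, it is not a loop, and we collapse it. None of these operations affects the isometric embedding of the axis of $\gamma$.

Suppose that the volumes decrease to $v>0$. Choose $i$ with $\vol(G_i)-v<v/12r$, and choose an edge of $G_i$ of length at least $v/3r$. A step that lowers the volume by $\delta$ alters only points within distance $\delta$ of a vertex. So a neighborhood of the midpoint of our edge is never altered.

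Cut $G_i$ at this midpoint, and let $K$ be a component of the result. Then $\pi_1K$ is a proper free factor, so it acts freely and discretely on its minimal subtree of $T$. Hence $\pi_i(\widetilde K)$ is a simplicial tree with finite quotient. Include the images of the vertices of $\widetilde K$ among its vertices. Each later fold takes place in one of these components, along a segment whose image joins two distinct vertices of the corresponding tree. So the lengths of the folds are bounded below. This is a contradiction, as there are infinitely many folds.
\end{proof}

\begin{lem}\label{l:unfolding}
There are marked graphs $G_i$ with positive integer edge lengths and folds $G_{i+1}\to G_i$ such that $G_0$ is a rose with unit edges, $\vol(G_i)\to\infty$, and each leaf of $\Lambda_T$, realized in $G_i$, maps locally isometrically to $G_0$. In the surface case, each $G_i$ can be taken to be a spine of the surface.
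\end{lem}

\begin{proof}
We first note that, in any marked graph, some simple class takes all of the turns taken by $\Lambda_T$. Suppose that the action is free. The circles of the graphs in Lemma~\ref{l:folding} give primitive classes whose lengths in $T$ tend to $0$. Their normalized counting currents accumulate on a dual current, which has support $\Lambda_T$, and the claim follows. In the surface case, use nonperipheral simple closed curves approximating $\Lambda_T$. Each misses an essential arc, hence represents a simple class.

Now suppose $G_i$ is given. The Whitehead graphs of $\Lambda_T$ in $G_i$ are connected, since no leaf is carried by a proper free factor. By Lemma~\ref{l:Whitehead}, the one at some vertex $v$ has a cut vertex $e$. Divide the other directions at $v$ into nonempty sets $A$ and $B$ with no taken turn between them. Replace $v$ with two vertices $v_A$ and $v_B$ carrying these directions. Replace $e$ with two copies, starting at $v_A$ and $v_B$ and having a common terminal vertex. After erasing vertices of valence $2$ we obtain $G_{i+1}$. Folding the two copies recovers $G_i$, each leaf lifts, and the volume has increased by the length of $e$.

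In the surface case, start with a spine. The taken turns at $v$ do not cross in the cyclic order, and each component of the Whitehead graph minus $e$ is joined to $e$. So these components are intervals in the cyclic order. We choose $A$ and $B$ to be intervals, and then the unfolding takes place in the surface.
\end{proof}

\begin{mainthmA}
Let $r\ge3$ and let $T\in\partial\os$ be arational. Then $\mm(T)\le2r-2$ and $\cc(T)\le2r-2$.
\end{mainthmA}

\begin{proof}
\emph{Length measures.} Suppose $\lambda_1,\dots,\lambda_k$ are projectively distinct ergodic length measures, with $k=2r-1$, and let $\lambda$ be their sum. Take $\gamma$, $G_i$, and $\pi_i$ from Lemma~\ref{l:folding}. For a nondegenerate arc $J\subset T$, put
\[
\ell(J)=\lambda(J),\qquad\theta(J)=\frac{(\lambda_1(J),\dots,\lambda_k(J))}{\lambda(J)}\in\RR^k.
\]
Through $\pi_i$ this assigns lengths and labels to the edges of $G_i$. Let $v_1,\dots,v_k$ be the standard basis of $\RR^k$. The $\lambda_j$ are mutually singular and nonzero on the axis of $\gamma$. By the Lebesgue density theorem, the axis contains points $\xi_j$ such that $\theta(J)\to v_j$ as arcs $J\ni\xi_j$ of the axis shrink to $\xi_j$.

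Let $P_i^j$ be the axis of $\gamma$ read in $G_i$, indexed so that the image of $e_0$ contains $\xi_j$. For fixed $L$, the image of $P_i^j[L]$ shrinks to $\xi_j$. Each of its edges is either $e_0$ or the difference of two subpaths containing $e_0$. Thus \eqref{e:typical} holds with $L_0=0$.

By Lemmas~\ref{l:separation} and~\ref{l:chain}, $G_i$ is a cactus for all large $i$. By Lemma~\ref{l:cactus}, a single primitive class is represented by a circle in all of these graphs. Its length in $T$ is at most $\vol(G_i)$, hence is zero. This contradicts arationality.

\smallskip
\emph{Currents.} Suppose $\mu_1,\dots,\mu_k$ are projectively distinct ergodic currents with support $\Lambda_T$, and now take $G_i$ from Lemma~\ref{l:unfolding}. Choose $n$ so that the $\mu_j$ have distinct vectors $v_j$ of frequencies of words of length $n$ in $G_0$, where a word is identified with its inverse. Let $\theta(e)$ record the numbers of occurrences of these words in the image of $e$ in $G_0$, divided by the length $\ell(e)$. By Birkhoff's theorem, there is a pointed leaf along which the frequencies converge to $v_j$ in both directions. Let $P_i^j$ be its realization in $G_i$, with $e_0$ containing the base point.

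We claim that each subsequence has a further subsequence along which, for some $L_0$, all of the lengths $\ell(P_i^j[L_0])$ tend to infinity. Arrange that the $G_i$ have the same underlying graph, and that each edge either has constant image in $G_0$ or has length tending to infinity. The edges of the first kind form a proper subgraph, since $\vol(G_i)\to\infty$, and the map from this subgraph to $G_0$ is fixed. If it carried arbitrarily long leaf segments, then a proper free factor would carry a leaf. This proves the claim.

Along such a subsequence \eqref{e:typical} holds. Indeed, we again write each edge as a difference of subpaths containing $e_0$, and the occurrences that straddle an endpoint contribute a bounded error.

Suppose that $k=2r-1$. By the claim and Lemmas~\ref{l:separation} and~\ref{l:chain}, all but finitely many $G_i$ are cacti. By Lemma~\ref{l:cactus}, the classes of their circles are eventually constant. On the other hand, along a subsequence as in the claim, $C_1$ is a circle whose length tends to infinity, by Lemma~\ref{l:separation}(b). By Lemma~\ref{l:separation}(c), it maps to an immersed loop of the same length in $G_0$. This is a contradiction. Hence $k\le2r-2$, which completes the proof when the action is free.

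\smallskip
\emph{The surface case.} Here the boundary curve is one more ergodic dual current, so we must also exclude $k=2r-2$. In that case Lemma~\ref{l:chain}(a) shows that, for some $i$, at least $r-1$ of the $C_j$ are pairwise disjoint circles in the spine $G_i$.

Each of these circles is two-sided. For suppose that a one-sided circle represents $\sigma\in F_r$. By Lemma~\ref{l:separation}(c), some lift of a leaf follows the axis of $\sigma$ for a finite segment of more than two periods. If it arrives and departs on the same side of the axis, then it crosses its translate by $\sigma^2$. Otherwise it crosses its translate by $\sigma$, since $\sigma$ exchanges the sides. Both are impossible.

The circles therefore span an isotropic subspace of dimension $r-1$ for the intersection form on first homology with $\Z/2$ coefficients. This form is nondegenerate, since there is one boundary component. So $r-1\le r/2$, contrary to $r\ge3$.
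\end{proof}

\section{Nielsen path prevention with twisting}

\subsection{Twist families}
Let $\Gamma$ be a marked graph, and let $f_N\from\Gamma\to\Gamma$, for $N\ge1$, be homotopy equivalences taking vertices to vertices and edges to nontrivial immersed edge paths. Suppose that the induced map on directions does not depend on $N$. Two directions at a vertex are in the same \emph{gate} if some iterate of this map identifies them. A turn is \emph{legal} if its directions are in different gates, and a path is \emph{legal} if it takes only legal turns. Legal turns are sent to legal turns. The \emph{transition matrix} $A_N$ has as its $(e,e')$ entry the number of times $f_N(e)$ crosses $e'$, in either direction.

The following is the notion of legalizing map used in \cite[\S4]{AKP}, stated for rays.

\begin{df}[Dangerous pairs \& legalizing maps]
Let $F$ be a composition of maps $f_N$ that each take edges to legal paths. Consider a pair of legal rays starting at a common vertex in distinct directions. If their $F$-images are distinct, deleting the common initial segment of the images gives the \emph{image pair}. The pair is \emph{dangerous} for $F$ if the image pair exists and starts with an illegal turn. We call $F$ \emph{legalizing} if no pair is dangerous for it.
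\end{df}

\begin{df}[Twist families]\label{d:family}
We call $(f_N)$ a \emph{twist family with delay $d\ge1$} if the following hold.
\begin{itemize}
\item[(T1)] Each vertex has at least two gates, and each path $f_N(e)$ is legal and takes all of the turns taken by $f_1(e)$.
\item[(T2)] The matrix $A_1$ is primitive, and $A_N=A_1+(N-1)pq^{\top}$ for nonzero nonnegative integer vectors $p,q$.
\item[(T3)] For $m\ge1$, we have $q^\top A_1^{m-1}p>0$ if and only if $m\ge d$.
\item[(T4)] At each vertex, the turns taken by the paths $f_1^m(e)$ connect all of the gates.
\item[(T5)] For some $L$, each composition $f_{N_L}\circ\dots\circ f_{N_1}$ is legalizing.
\end{itemize}
Twist families $(f_N)$ on $\Gamma$ and $(g_N)$ on $\Gamma'$ are \emph{inverse} if, for each $N$, the maps $f_N$ and $g_N$ represent inverse outer automorphisms.
\end{df}

For a sequence of nonnegative square matrices $M_0,M_1,\dots$, we let $\mC(M_i)$ denote the cone of all sequences $(v_i)_{i\ge0}$ of nonnegative vectors with $v_i=M_iv_{i+1}$.

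\begin{prop}\label{p:tree}
Let $(f_N)$ and $(g_N)$ be inverse twist families, with transition matrices $A_N$ and $A'_N$. For each sequence $N_0,N_1,\dots$ of positive integers, there is a free arational tree $T\in\partial\os$ with
\[
\mm(T)=\dim\mC(A_{N_i})\qquad\text{and}\qquad\cc(T)=\dim\mC\big((A'_{N_i})^\top\big).
\]
\end{prop}

\begin{proof}
Both cones are nonzero, by compactness. By (T2), the terms of a nonzero sequence in either cone are positive and tend to zero. Fix a nonzero $(\ell_i)\in\mC(A_{N_i})$. Let $\vphi_N$ be the outer automorphism represented by $f_N$, and put $\Phi_i=\vphi_{N_{i-1}}\cdots\vphi_{N_0}$. Let $G_i$ be $\Gamma$ with edge lengths $\ell_i$ and with its marking precomposed by $\Phi_i$. Then $f_{N_i}\from G_i\to G_{i+1}$ respects the markings, and we parametrize it to be a local isometry on edges.

\smallskip
\emph{The action is free.} Consider an immersed finite path or loop having an illegal turn, and apply $L$ consecutive maps. The tightened image is a concatenation of subsegments of the images of the maximal legal segments. If one of these segments cancels completely, the number of illegal turns drops. If none does, extend the two segments at an illegal turn to legal rays. By (T5), their images separate at a legal turn, and again the number drops. So each finite path or loop eventually tightens to a legal one, or to a point.

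It follows that the direct limit $T$ of the trees $\widetilde G_i$ is an $\RR$-tree, that legal paths embed isometrically in $T$, and that each arc of $T$ is the image of a legal path in some $\widetilde G_i$. Each nontrivial conjugacy class is eventually a legal loop, so it is hyperbolic in $T$. The length functions of the $G_i$ converge to that of $T$. Since $\vol(G_i)\to0$, the action is not discrete.

\smallskip
\emph{The tree is arational.} Let $I\subset T$ be a nondegenerate arc. Since $\ell_i\to0$, it contains the image of an edge $e$ of some $\widetilde G_i$. By (T1), (T2), and (T4), there is a $j>i$ such that the image of $e$ in $G_j$ crosses each edge and takes turns connecting the gates at each vertex.

Call two translates of $I$ \emph{linked} if they are joined by a finite chain of translates in which consecutive terms overlap nondegenerately. The image of each edge of $\widetilde G_j$ lies in a translate of $I$, and all such translates for a given edge are linked. Two edges in the same gate have overlapping images in $T$. Two edges forming one of the taken turns map into a common translate. So the translates for all of the edges at a vertex are linked, and therefore so are those for all of the edges of $\widetilde G_j$. Each arc of $T$ is covered by finitely many edge images. Thus $T$ is indecomposable, and in particular minimal. So $T\in\partial\os$, and $T$ is arational by Theorem~\ref{t:Reynolds}.

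\smallskip
\emph{Length measures.} Evaluating a length measure on the edges of the $G_i$ gives an element of $\mC(A_{N_i})$. The later graphs subdivide each edge with mesh tending to zero, so this element determines the measure. Conversely, an element of the cone defines nonatomic measures on the edges of all of the $G_i$, compatibly with the maps. Each arc of $T$ lifts to a legal path, and any two lifts eventually agree. So these measures define a length measure on $T$. This proves the first formula.

\smallskip
\emph{Currents.} Let $G'_i$ be $\Gamma'$ with its marking precomposed by $\Phi_i$. Then $g_{N_i}\from G'_{i+1}\to G'_i$ respects the markings. Write $g_{i,j}\from G'_j\to G'_i$ for the composition. Call a current \emph{legal} if the lines in its support are legal in each $G'_i$.

Taking edge weights is a linear bijection from the legal currents to $\mC((A'_{N_i})^\top)$. This is standard \cite{NPR,BHL}, and we recall the inverse. Given $(\omega_j)$ in the cone, the weight of a path $w$ in $G'_i$ is
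\[
\lim_{j\to\infty}\ \sum_e\omega_j(e)\cdot\#\{\text{occurrences of $w$ or $\bar w$ in }g_{i,j}(e)\}.
\]
The sums are nondecreasing and bounded. Occurrences meeting the ends of the paths $g_{i,j}(e)$ have total weight $O(|w|\,\|\omega_j\|)$, which tends to zero. So the formula defines a legal current, and it recovers each legal current from its edge weights.

The change of marking $G'_i\to G_i$ is the same map $\Gamma'\to\Gamma$ for each $i$. Hence a legal current $\mu$ satisfies $\langle G_i,\mu\rangle=O(\|\ell_i\|\,\|\omega_i\|)\to0$, and so $\mu$ is dual to $T$. Nonzero legal currents exist, and by Theorem~\ref{t:support} all nonzero dual currents have the same support. Thus each dual current is legal. This proves the second formula.
\end{proof}

\subsection{The dimension of the cone}
Proposition~\ref{p:tree} places no condition on the exponents, so we are free to choose them to control the cones.

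\begin{lem}\label{l:cone}
Let $A_N$ be the transition matrices of a twist family with delay $d$. Let $0\le j_0<j_1<\cdots$ be integers with bounded gaps, and suppose that $k\ge1$ satisfies
\begin{equation}\label{e:spacing}
j_{s+k-1}-j_s<d\le j_{s+k}-j_s\qquad\text{for all }s.
\end{equation}
Put $N_{j_s}=2^{3^s}$, and put $N_i=1$ for all other $i$. Then $\mC(A_{N_i})$ and $\mC(A_{N_i}^\top)$ both have dimension $k$.
\end{lem}

\begin{proof}
We use only (T2) and (T3). These are preserved by transposing and exchanging $p$ with $q$, so it suffices to treat $\mC=\mC(A_{N_i})$. Write $B=A_1$ and $P(i,j)=A_{N_i}\cdots A_{N_{j-1}}$. We use the $\ell^1$ norm, for which $\|P(i,j)v\|\ge\|v\|$ when $v\ge0$. Put
\[
\veps_s=\frac1{N_{j_s}}\prod_{i<j_s}\|A_{N_i}\|,\qquad\delta_s=\sum_{t\ge s}\veps_t.
\]
The gaps are bounded, so $\veps_s\le2^{O(s+1)-3^s/2}$ and $\delta_s\to0$.

We first construct $k$ elements of $\mC$. Let $D=j_{s+k}-j_s$, and apply the factors of $P(j_s,j_{s+k})$ to $p$ one at a time. By (T3) and \eqref{e:spacing}, all but the last act as $B$. Hence
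\[
P(j_s,j_{s+k})p=\beta_sp+B^Dp,\qquad\text{where }\beta_s=(N_{j_s}-1)\,q^\top B^{D-1}p\ge N_{j_s}-1.
\]
Set $c_s=1$ for $s<k$ and $c_{s+k}=c_s/\beta_s$. For $i\le j_s$, the vectors $c_{s+k}P(i,j_{s+k})p$ and $c_sP(i,j_s)p$ differ by $O(c_s\veps_s)$. So they converge as $s\to\infty$ in a fixed residue class modulo $k$. The limits define elements $v^s\in\mC$, depending only on $s$ modulo $k$, with
\begin{equation}\label{e:approx}
v_i^s/c_s=P(i,j_s)p+O(\delta_s)\qquad\text{uniformly in }i\le j_s.
\end{equation}

These elements are independent. For $0\le t<k$, (T3), \eqref{e:spacing}, and \eqref{e:approx} give
\[
v_{j_s}^{s+t}/c_{s+t}=B^{j_{s+t}-j_s}p+O(\delta_s),
\]
and the exponents on the right are distinct and less than $d$. The vectors $p,Bp,\dots,B^{d-1}p$ are independent, because $q^\top B^{d-1-m}$ vanishes on $p,\dots,B^{m-1}p$ but not on $B^mp$. Hence $v_i^0,\dots,v_i^{k-1}$ are independent for all large $i$.

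Finally, let $v\in\mC$ and fix $i$. Choose $n$ with $B^{n-1}$ positive. We have the telescoping identity
\[
P(j,j+n)=B^n+\sum_{m=0}^{n-1}P(j,j+m)\,(A_{N_{j+m}}-B)\,B^{n-m-1}.
\]
Taking $j=j_s\ge i$, we obtain
\[
v_i=P(i,j_s)B^nv_{j_s+n}+\sum_{t\ge s}\tau_tP(i,j_t)p,
\]
where the sum is finite, each $\tau_t\ge0$, and $\tau_s\ge(N_{j_s}-1)\|v_{j_s+n}\|$. All terms are nonnegative, so $\sum\tau_t\le\|v_i\|$. The first term therefore has norm $O(\veps_s\|v_i\|)$. By \eqref{e:approx}, $v_i$ is within $O(\delta_s\|v_i\|)$ of the span of $v_i^0,\dots,v_i^{k-1}$. Letting $s\to\infty$, we see that it lies in this span. The coefficients are unique for large $i$, and a relation at one index implies the same relation at all smaller indices. So $v$ is in the span of $v^0,\dots,v^{k-1}$.
\end{proof}

\section{Examples}

It remains to find inverse twist families with very different delays. In each family below, $p$ is the indicator vector of a single \emph{twisted edge}, whose image crosses that edge, and $q$ counts the edges of a \emph{twisting loop}. Thus (T3) holds, and $d-1$ is the number of iterations needed for the twisting loop to cross the twisted edge.

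To check (T5), we call a pair of rays \emph{derived} if it is the image pair of some pair under a map of the family. If a pair is dangerous for a composition, then its successive image pairs are dangerous for the successive factors.

\subsection{Rank at least four}

\begin{ex}\label{e:high}
Let $r\ge4$ and $1\le h\le r-3$. The graph $\Gamma$ has a central vertex with a loop $x$. For $1\le j\le r-1$, it has an edge $u_j$ from the center to an outer vertex, at which there is a loop $y_j$. Put $Y_j=u_jy_j\bar u_j$, and let $Y_j^n$ denote the path $u_jy_j^n\bar u_j$. Define $f_N$ by
\begin{align*}
x&\mapsto xY_1,\qquad u_j\mapsto u_{j+1},\qquad y_j\mapsto y_{j+1}\qquad(1\le j\le r-2),\\
y_{r-1}&\mapsto x,\qquad u_{r-1}\mapsto W=\bar Y_2\,x\,Y_1\cdots Y_h\,Y_{h+1}^{N+1}\,Y_{h+2}\cdots Y_{r-1}.
\end{align*}
The graph $\Gamma'$ has a central vertex and, for $0\le j\le r-1$, an edge $s_j$ from the center to an outer vertex, at which there is a loop $z_j$. Put $X_j=s_jz_j\bar s_j$. Define $g_N$ by
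\begin{align*}
s_j&\mapsto s_{j-1},\qquad z_j\mapsto z_{j-1}\qquad(1\le j\le r-1),\\
z_0&\mapsto\bar X_{r-2}X_{r-1},\qquad s_0\mapsto\bar X_{r-2}\,(X_{h-1}\bar X_h)^N\,\bar X_0X_1.
\end{align*}
We identify the fundamental groups by $X_j=xY_1\cdots Y_j$.
\end{ex}

\begin{lem}\label{l:high}
The maps of Example~\ref{e:high} form inverse twist families, with delays $2r-1-h$ and $h$ respectively.
\end{lem}

\begin{proof}
Let $\vphi$ be the endomorphism induced by $f_N$. Then $\vphi(X_j)=X_{j+1}$ for $j\le r-2$, and
\[
W=X_2^{-1}X_1(X_{h+1}X_h^{-1})^NX_{r-1}=\vphi(w),\qquad\text{where }w=X_1^{-1}X_0(X_hX_{h-1}^{-1})^NX_{r-2}.
\]
Since $\vphi(Y_{r-1})=WxW^{-1}$, we get $\vphi(w^{-1}X_{r-2}^{-1}X_{r-1}w)=X_0$. So $\vphi$ is onto, hence an automorphism, and $g_N$ induces its inverse.

\smallskip
\emph{The family $(f_N)$.} At the center, the direction $x$ is fixed and
\[
\bar x\mapsto u_1\mapsto u_2\mapsto\dots\mapsto u_{r-1}\mapsto u_2.
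\]
The three directions at each outer vertex are eventually sent to $u_{r-1},x,\bar x$. As $r\ge4$, the only nondegenerate illegal turns are $\{u_1,u_{r-1}\}$ and $\{\bar x,u_{r-2}\}$. No edge image takes these, and (T1) follows. Each edge eventually maps over $u_{r-1}$, and $W$ crosses each edge and has connected Whitehead graphs. This gives (T2) and (T4), with twisted edge $u_{r-1}$ and twisting loop $y_{h+1}$. This loop becomes $x$ after $r-1-h$ iterations and first crosses $u_{r-1}$ after $r-1$ more. So the delay is $2r-1-h$.

For (T5), let $(\alpha,\beta)$ be dangerous for $f_N$, with $\alpha$ starting with $u_1$ and $\beta$ with $u_{r-1}$. The image of $\beta$ starts with $\bar Y_2x$. All nondegenerate turns at outer vertices are legal, as are those containing $x$. So the image of $\alpha$ also starts with $\bar Y_2x$, and $\alpha$ starts with $\bar Y_1x$. But in the image of a legal path, $\bar Y_1$ is always followed by $\bar x$. So no derived pair at $\{u_1,u_{r-1}\}$ is dangerous. The other illegal turn is sent to this one. Hence each composition of three maps is legalizing.

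\smallskip
\emph{The family $(g_N)$.} At the center, $s_0,\dots,s_{r-2}$ are permuted cyclically and $s_{r-1}\mapsto s_{r-2}$. The three directions at each outer vertex are eventually sent to $s_1,s_{r-2},s_{r-1}$. So the only nondegenerate illegal turn is $\{s_0,s_{r-1}\}$, and (T1) holds. Iterates of the edges $s_j$ and $z_j$ run down to $s_0$ and $z_0$. The image of $s_0$ crosses $s_0$ and $z_0$, and that of $z_0$ crosses $s_{r-1}$ and $z_{r-1}$. So the transition matrix is primitive. The iterates of the taken turn $\{s_0,s_1\}$ connect the gates at the center, and the paths $X_j$ connect those at the outer vertices. This gives (T2) and (T4). The twisted edge is $s_0$, and the twisting loop $X_{h-1}\bar X_h$ first crosses it after $h-1$ iterations. So the delay is $h$.

For (T5), let $(\alpha,\beta)$ be dangerous for $g_N$, with $\alpha$ starting with $s_{r-1}$ and $\beta$ with $s_0$. The image of $\beta$ starts with $\bar X_{r-2}s_{h-1}$. The images cannot separate at an outer vertex, so $\alpha$ starts with $\bar X_{r-1}$. No direction is sent to $s_{r-1}$, so the next direction of $\alpha$ must be sent to $s_{h-1}$. Thus $\alpha$ starts with $\bar X_{r-1}s_h$. But in the image of a legal path, $\bar X_{r-1}$ is always followed by $s_{r-2}$, and $h\ne r-2$. So no derived pair is dangerous, and each composition of two maps is legalizing.
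\end{proof}

\subsection{Rank three}

\begin{ex}\label{e:three}
The graph $\Gamma$ has vertices $v_0,v_1,v_2$, a loop $z_j$ at each $v_j$, an edge $u_1$ from $v_0$ to $v_1$, and an edge $u_2$ from $v_1$ to $v_2$. The graph $\Gamma'$ is a rose with edges $a,b,c$. Define
\begin{align*}
f_N&:\quad z_0\mapsto\bar u_1z_0u_1z_1,\quad z_1\mapsto z_2,\quad z_2\mapsto z_0,\quad u_1\mapsto u_2,\quad u_2\mapsto z_2^N\bar u_2\bar u_1;\\
g_N&:\quad a\mapsto b,\quad b\mapsto c,\quad c\mapsto\bar b\,c^Na\,\bar c^N.
\end{align*}
We identify the fundamental groups by collapsing $u_1\cup u_2$ and setting $(a,b,c)=(z_0,z_2,z_1)$.
\end{ex}

\begin{lem}\label{l:three}
The maps of Example~\ref{e:three} form inverse twist families, with delays $4$ and $1$ respectively.
\end{lem}

\begin{proof}
The map $f_N$ induces $(a,b,c)\mapsto(ac,\ b^Nab^{-N},\ b)$. This differs by an inner automorphism from $(a,b,c)\mapsto(b^{-N}acb^N,\ a,\ b)$, whose inverse is induced by $g_N$.

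\smallskip
\emph{The family $(f_N)$.} The directions are mapped by
\[
(z_0,\bar z_0,u_1)\mapsto(\bar u_1,\bar z_1,u_2)\mapsto(\bar u_2,\bar z_2,z_2)\mapsto(u_1,\bar z_0,z_0)\qquad\text{and}\qquad z_1\mapsto z_2.
\]
So the only nondegenerate illegal turn is $\{z_1,u_2\}$, and (T1) holds. Each edge eventually maps over $z_0$, which maps over itself and eventually over each edge. This gives (T2). The taken turns $\{u_1,z_0\}$ and $\{u_1,\bar z_0\}$, with their iterates, give (T4). The twisting loop $z_2$ first crosses the twisted edge $u_2$ after three iterations, so the delay is $4$.

Let $(\alpha,\beta)$ be dangerous for $f_N$, with $\alpha$ starting with $z_1$ and $\beta$ with $u_2$. The images can separate only at the turn $\{z_1,u_2\}$. So the image of $\alpha$ must start with $f_N(u_2)=z_2^N\bar u_2\bar u_1$, which forces $\alpha$ to start with $z_1^N\bar u_1z_0$. The image of $\alpha$ then continues with $z_0u_1z_1$, which forces $\beta$ to start with $u_2z_2\bar u_2$. The rays of the image pair thus start with $z_1$ and with $u_2\bar z_2$. The latter does not start with $u_2z_2$, so the image pair is not dangerous for any map of the family. This gives (T5).

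\smallskip
\emph{The family $(g_N)$.} The gates are $\{a,\bar b\}$, $\{b,\bar c\}$, and $\{c,\bar a\}$, and they are permuted cyclically in this order. The path $g_N(c)$ is legal, crosses each edge, and takes the turns $\{b,c\}$ and $\{\bar c,a\}$. So (T1)--(T4) hold with twisted edge $c$, twisting loop $c^2$, and delay $1$.

A pair at $\{a,\bar b\}$ has its image pair at $\{b,\bar c\}$. Consider a pair at $\{b,\bar c\}$. The image of the ray starting with $\bar c$ starts with $c^N\bar a$, and the image of the other ray does not. So the image pair starts with a turn containing $c$ or $\bar a$, and this turn is either legal or $\{c,\bar a\}$. Finally, in a derived pair at $\{c,\bar a\}$, the second ray starts with $\bar a\bar c$. The two images then start with $\bar bc^Na$ and $\bar bc^N\bar a$, and they separate at the legal turn $\{a,\bar a\}$. Hence each composition of four maps is legalizing.
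\end{proof}

\subsection{Realizing the types}

\begin{mainthmB}
\leavevmode
\begin{itemize}
\item[(a)] Let $r\ge3$ and $1\le k\le2r-2$. Then $\partial\os$ contains free arational trees of types $(k,1)$ and $(1,k)$.
\item[(b)] Let $a,b\ge1$ and $r=3(a+b)-2$. Then $\partial\os$ contains a free arational tree of type $(a,b)$.
\end{itemize}
\end{mainthmB}

\begin{proof}
We prove (a). By Lemma~\ref{l:three}, or by Lemma~\ref{l:high} with $h=1$, there are inverse twist families in rank $r$ with delays $2r-2$ and $1$. Let $(j_s)$ list the nonnegative integers congruent to one of $0,\dots,k-1$ modulo $2r-2$. Then \eqref{e:spacing} holds for $d=2r-2$ with the given $k$, and for $d=1$ with $1$ in place of $k$. Proposition~\ref{p:tree} and Lemma~\ref{l:cone} give a free arational tree of type $(k,1)$. Exchanging the two families gives one of type $(1,k)$.

For (b), the same exchange lets us assume that $a\ge b$. Then $r\ge4$, and $h=6b-5$ satisfies $1\le h\le r-3$. The families of Lemma~\ref{l:high} have delays $6a$ and $6b-5$. For $j_s=6s$, condition \eqref{e:spacing} reads $6(k-1)<d\le6k$. It holds for the first delay with $k=a$ and for the second with $k=b$. The resulting tree has type $(a,b)$.
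\end{proof}

Corollary~C follows from Theorem~A and the case $k=2r-2$ of Theorem~B(a).

\end{document}
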